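# A short proof of the horizontal regularity of elastic wave geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilmavirta, Kirkkopelto and Kykkänen proved that a $C^k$ stiffness tensor field with a separate qP branch defines a Finsler function that is $C^k$ along the base and smooth on the fibres. We give a one-page proof that uses only calculus and linear algebra. The Finsler function has the form $\Phi(c(x),v)$ for a single real-analytic function $\Phi$ that does not depend on the field $c$, so the theorem follows from the chain rule. We also give short proofs of their two companion theorems, whose printed statements need corrections.

## 1. The theorem and its history

### Setting

Let $E$ be the finite-dimensional space of real stiffness tensors on $\mathbb R^n$, that is, arrays with $a_{ijkl}=a_{jikl}=a_{klij}$. Put $V=\mathbb R^n\setminus\{0\}$. The *Christoffel matrix* of $a\in E$ is the symmetric matrix
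$$\Gamma_a(p)_{il}=\sum_{j,k}a_{ijkl}\,p_jp_k .$$
Let $H_a(p)$ be half of its largest eigenvalue:
$$H_a(p)=\tfrac12\max_{|q|=1}\ q\cdot\Gamma_a(p)q. \tag{1}$$
This function is homogeneous of degree two in $p$. The symbols $\nabla H_a$ and $\nabla^2H_a$ denote its gradient and Hessian in $p$.

We call $a$ *separate* if the largest eigenvalue of $\Gamma_a(p)$ is simple for every $p\in V$. This is what it means for the qP branch of the slowness surface to be separate. We call $a$ *positive* if $\Gamma_a(p)$ is positive definite for every $p\in V$. Every positive definite stiffness tensor is positive in this sense.

A *Finsler norm* is a positively 1-homogeneous function $N$ on $\mathbb R^n$ that is positive and smooth on $V$, with $\nabla^2(N^2/2)$ positive definite there.

The qP Finsler function of a field $c:M\to E$ is the Legendre dual of the norm $\sqrt{2H_{c(x)}}$ on each cotangent space [1, §3.1]. Explicitly, $F^c(x,0)=0$, and for $v\in V$
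$$F^c(x,v)=\sqrt{2H_{c(x)}(p)},\qquad\text{where }\ \nabla H_{c(x)}(p)=v. \tag{2}$$

**Theorem A** ([1, Theorem 1]). *Let $M\subset\mathbb R^n$ be a smooth domain, with or without boundary, and let $0\le k\le\infty$. Let $c:M\to E$ be of class $C^k$, with every $c(x)$ separate. Assume that each $c(x)$ is positive, or merely that each $\sqrt{2H_{c(x)}}$ is a Finsler norm.*

*Then $F^c$ is well defined and is a Finsler norm on each fibre. Every partial derivative of $F^c$ with at most $k$ differentiations in $x$ and any number in $v$, taken in any order, exists and is continuous on $M\times V$.*

The assumption in the last sentence of the first paragraph is implicit in [1], where the construction of $F^c$ starts from the Finsler norm $\sqrt{2H_{c(x)}}$. Some such assumption is needed for (2) to make sense.

The conclusion contains the precise form proved in [1], namely $F^c\in C^k_\infty(TM\setminus0)$. That notation means that every $\partial_v^\beta F^c$ is $C^k$ in $x$, and that $\partial_x^\alpha F^c$ is smooth in $v$ for $|\alpha|\le k$.

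### Previous work

De Hoop, Ilmavirta, Lassas and Saksala [2] constructed the qP Finsler function for smooth coefficients.

The only proof of Theorem A in finite regularity that I know is the original one [1, §3 and Appendix A]. It defines classes $C^k_l$ of mixed regularity on domains, product manifolds and fibre bundles. It proves an inverse function theorem and an implicit function theorem for these classes, by several inductions on multi-indices, and then follows the classes through the Legendre transform. It quotes from the literature both strong convexity and the global invertibility of the Legendre map.

More recently, Ilmavirta, Saksala and Schlüter [3, Proposition 1.4] treated planar media whose slowness curve is a disjoint union of a circle and an ellipse. The wave metrics are then Riemannian. They obtain smoothness of these metrics from a smooth pointwise map from tensors to metrics.

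### What is new

We take the tensor itself as the independent variable, in place of the point $x$. This gives the following statement, in every dimension and for arbitrary anisotropy.

**Theorem B.** *Let $\mathcal U$ be the set of separate $a\in E$ such that $\nabla^2H_a$ is positive definite on $V$. Then $\mathcal U$ is open and contains every positive separate tensor. For $a\in\mathcal U$ the map $\nabla H_a:V\to V$ is bijective. The function*
$$\Phi(a,v)=\sqrt{2H_a\big((\nabla H_a)^{-1}(v)\big)}$$
*is real analytic on $\mathcal U\times V$, and each $\Phi(a,\cdot)$, extended by $0$ at the origin, is a Finsler norm.*

No function of finite regularity occurs in Theorem B. Hence the classes $C^k_l$, their composition and commutation lemmas, and their inverse and implicit function theorems are all unnecessary. We also prove the two facts that [1] quotes.

Beyond elementary calculus and linear algebra, we use only the classical analytic inverse function theorem [4, Chapter 2]: a real-analytic map with invertible differential at a point has a real-analytic local inverse. We also use its equivalent implicit form.

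The individual devices are standard. Treating coefficients as parameters is an old idea, convexity of the innermost slowness sheet is classical (see [5]), and Step 3 below is the usual Legendre duality argument (cf. [6, §14.8]). The contribution is to show that these devices suffice.

## 2. The proof

### Proof of Theorem B

**Step 1: the eigenvalue is analytic, and $\mathcal U$ is open.** The ordered eigenvalues of a symmetric matrix depend continuously on the matrix. So the set $\Omega$ of pairs $(a,p)\in E\times V$ at which the largest eigenvalue is simple is open. On $\Omega$, the function $t=2H_a(p)$ is a continuous simple root of $\det(tI-\Gamma_a(p))$, which is a polynomial in $(t,a,p)$. By the implicit function theorem, $H_a(p)$ is analytic in $(a,p)$ on $\Omega$.

Hence the subset $\Omega^+\subset\Omega$ where $\nabla^2H_a(p)>0$ is open. By homogeneity, $a\in\mathcal U$ if and only if $\{a\}\times S^{n-1}\subset\Omega^+$. Since the sphere is compact, $\mathcal U$ is open.

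**Step 2: positive separate tensors lie in $\mathcal U$.** Fix such a tensor $a$ and a point $p_0\in V$. Let $q$ attain the maximum in (1) at $p_0$, and put
$$Q(p)=\tfrac12\,q\cdot\Gamma_a(p)q .$$
This is a quadratic form in $p$, and it is positive definite because $a$ is positive. By (1), $H_a-Q\ge0$, with equality at $p_0$. The second derivative test gives
$$\nabla^2H_a(p_0)\ge\nabla^2Q>0 .$$

**Step 3: $\nabla H_a$ is bijective.** Let $a\in\mathcal U$ and write $H=H_a$. Euler's identity gives
$$2H(p)=p\cdot\nabla H(p)=p\cdot\nabla^2H(p)\,p>0\qquad(p\in V). \tag{3}$$
By homogeneity, $H(p)\ge\delta|p|^2$ for some $\delta>0$, and $H$ is $C^1$ on $\mathbb R^n$ with $\nabla H(0)=0$. Along any line, $H$ has positive second derivative except possibly at the origin. So $H$ is strictly convex.

For each $v\in\mathbb R^n$, the function $H(p)-v\cdot p$ is therefore strictly convex and tends to $+\infty$ as $|p|\to\infty$. It has exactly one critical point. Thus $\nabla H$ is a bijection of $\mathbb R^n$ fixing $0$, and so a bijection of $V$.

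**Step 4: $\Phi$ is analytic and is a Finsler norm.** By Steps 1 and 3,
$$(a,p)\longmapsto\big(a,\nabla H_a(p)\big)$$
is an analytic bijection of the open set $\mathcal U\times V$. Its Jacobian determinant is $\det\nabla^2H_a(p)>0$. By the inverse function theorem, its inverse $(a,v)\mapsto(a,P(a,v))$ is analytic. Hence $\Phi=\sqrt{2H_a(P)}$ is positive and analytic.

Both $P$ and $\Phi$ are positively 1-homogeneous in $v$. By (3), $\tfrac12\Phi^2=v\cdot P-H_a(P)$. Differentiating and using $\nabla H_a(P)=v$ gives
$$\nabla_v\big(\tfrac12\Phi^2\big)=P,\qquad \nabla_v^2\big(\tfrac12\Phi^2\big)=\big(\nabla^2H_a(P)\big)^{-1}>0. \qquad\blacksquare$$

### Proof of Theorem A

The field $c$ takes values in $\mathcal U$. This follows from Theorem B when $c(x)$ is positive, and from the definition of $\mathcal U$ when $\sqrt{2H_{c(x)}}$ is a Finsler norm. So (2) reads
$$F^c(x,v)=\Phi(c(x),v). \tag{4}$$
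By the chain rule, a derivative of (4) with $m\le k$ differentiations in $x$ is a finite sum of terms
$$\Psi(c(x),v)\ \partial^{\alpha_1}c_{I_1}(x)\cdots\partial^{\alpha_r}c_{I_r}(x),\qquad|\alpha_1|+\dots+|\alpha_r|=m. \tag{5}$$
Here $\Psi$ is a partial derivative of $\Phi$, and the $c_{I_j}$ are components of $c$. Indeed, a differentiation in $v$ changes only $\Psi$, and a differentiation in $x$ raises $m$ by one. Every term (5) is continuous on $M\times V$, including at boundary points of $M$. $\blacksquare$

This completes the proof of the main theorem. Nothing below is needed for it.

## 3. Further consequences

The same proof covers regularity classes that [1] does not treat.

**Corollary C.** *Let $c:M\to\mathcal U$.*

1. *If $c$ is locally $C^{k,\theta}$, with $k$ finite and $0<\theta\le1$, then every $\partial_v^\beta F^c$ is locally $C^{k,\theta}$ on $M\times V$.*
2. *If $c$ is real analytic, then $F^c$ is real analytic on $M\times V$.*
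3. *If $c$ is locally $C^{1,1}$, then the geodesic equation has a unique local solution for every interior initial point and nonzero initial velocity.*

*Proof.* In case 1, each factor in (5) is locally $\theta$-Hölder. Part 2 is immediate from (4). For part 3, put $g=\nabla_v^2\big((F^c)^2/2\big)$. The coefficients of the geodesic equation are polynomials in $v$, $g^{-1}$ and $\partial_xg$. They are locally Lipschitz by part 1, so the Picard–Lindelöf theorem applies. $\blacksquare$

The regularity in $x$ cannot be improved. For $a\in\mathcal U$ and any positive function $f$, the field $c=f^{-2}a$ has $F^c(x,v)=f(x)\Phi(a,v)$.

## 4. The companion theorems

Theorems 2 and 3 of [1] concern when separation holds and when the complex slowness surface is singular. Read literally, they need corrections. We prove corrected statements and show why the changes are necessary.

### 4.1. Near isotropy ([1, Theorem 3(1)])

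The compactness argument of Step 1, applied to $\Omega$, shows that the separate tensors form an open set. An isotropic tensor has
$$\Gamma_a(p)=\mu|p|^2I+\nu\,pp^{T}.$$
If $\nu>0$, that is, if pressure waves are faster than shear waves, then $a$ is separate. Hence so are all nearby tensors. This includes every positive definite isotropic tensor in dimension $n\ge2$.

The condition $\nu>0$ is implicit in [1]. For $n\ge3$ and $\nu\le0$, the tensor $a$ itself is not separate.

### 4.2. Complex singularities ([1, Theorem 3(2)])

The statement in [1] is that, for $n\notin\{2,4,8\}$, the slowness surface of every complex stiffness tensor is singular as a scheme. The argument there uses the classification of parallelizable spheres, and what it establishes is assertion (a) below. A dimension count gives actual singular points, also in dimensions $4$ and $8$.

As in [1], a hypersurface is singular as a scheme if its defining polynomial and all first derivatives of that polynomial have a common zero. Write $E_{\mathbb C}$ for the space of complex stiffness tensors.

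**Proposition D.** *Let $n\ge3$.*

*(a) For every $a\in E_{\mathbb C}$ there is $p\in\mathbb C^n\setminus\{0\}$ at which $\Gamma_a(p)$ has a multiple eigenvalue.*

*(b) For every $a\in E_{\mathbb C}$, the projective slowness surface $\{\det(\Gamma_a(p)-t^2I)=0\}\subset\mathbb P^n$ is singular as a scheme.*

*(c) The affine slowness surface $\{\det(\Gamma_a(p)-I)=0\}\subset\mathbb C^n$ is singular as a scheme for all $a$ outside a proper algebraic subset of $E_{\mathbb C}$. It is not singular for every $a$.*

*Proof.* (a) The discriminant of the characteristic polynomial of $\Gamma_a(p)$ is homogeneous in $p$ of degree $2n(n-1)>0$. So it has a nontrivial complex zero.

(b) Let $S$ be the space of complex symmetric $n\times n$ matrices, and let $Z\subset S$ be the closed cone of matrices of rank at most $n-2$. It is irreducible, being the image of $B\mapsto BB^T$ on $n\times(n-2)$ matrices. A symmetric matrix of rank $n-2$ is determined by its kernel and a nondegenerate form on the quotient. Therefore
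$$\dim Z=2(n-2)+\tfrac12(n-2)(n-1)=\dim S-3 .$$

We use the affine dimension theorem [7, Proposition I.7.1]: if irreducible subvarieties of $\mathbb C^N$ have dimensions $r$ and $s$, then every component of their intersection has dimension at least $r+s-N$.

Fix a subspace $\mathbb C^3\subset\mathbb C^n$. The graph of $(p,t)\mapsto\Gamma_a(p)-t^2I$ over $\mathbb C^3\times\mathbb C$ has dimension four. At the origin it meets $\mathbb C^4\times Z$, which has codimension three. So the intersection has positive dimension, and there is a point $(p,t)\ne0$ with
$$p\in\mathbb C^3,\qquad\Gamma_a(p)-t^2I\in Z. \tag{6}$$
All cofactors of a matrix in $Z$ vanish, so $\det$ and its differential vanish on $Z$. By the chain rule, $[p:t]$ is a singular point.

(c) A stiffness tensor is the same thing as a quadratic form on $S$. The matrix $\Gamma_a(p)$ represents the pullback of this form under $q\mapsto\frac12(qp^T+pq^T)$. For $p\ne0$ this map is injective, so the linear map $a\mapsto\Gamma_a(p)$ is onto $S$.

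Consequently the algebraic set
$$\{(a,[p])\in E_{\mathbb C}\times\mathbb P^2:\ \Gamma_a(p)\in Z\}$$
has fibres of codimension three over $\mathbb P^2$. Its dimension is thus at most $\dim E_{\mathbb C}-1$, and its projection lies in a proper algebraic subset of $E_{\mathbb C}$. For $a$ outside that subset, (6) forces $t\ne0$. Then $p/t$ is an affine singular point.

For an exception, let $G=\operatorname{diag}(1,2,\dots,n)$ and
$$a_{ijkl}=G_{ik}G_{jl}+G_{il}G_{jk}-G_{ij}G_{kl}.$$
Then $\Gamma_a(p)=(p^TGp)\,G$, so $a$ is even real, positive and separate. Its slowness polynomial is $\prod_{j=1}^n(j\,p^TGp-1)$. At each zero exactly one factor vanishes, and that factor has gradient $2jGp\ne0$. So the affine scheme is smooth. $\blacksquare$

The topological argument of [1] also produces *real* degeneracies near isotropy. That is a separate result, which Proposition D neither uses nor replaces.

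### 4.3. The plane ([1, Theorem 2])

The argument here is the resultant argument of [1, §4.1], included for completeness.

Let $n=2$ and consider the real binary quadratic forms $f=\Gamma_{12}$ and $g=\Gamma_{11}-\Gamma_{22}$. The polynomials of [1] are
$$R=\operatorname{Res}(f,g),\qquad D=\operatorname{disc}f+\tfrac14\operatorname{disc}g .$$

**Proposition E.** *A real planar stiffness tensor is separate if and only if $R\ne0$ or $D<0$.*

*Proof.* A real symmetric $2\times2$ matrix has a double eigenvalue exactly when it is scalar. So separation fails exactly when $f$ and $g$ have a common nontrivial real zero. Such a zero forces $R=0$ and makes both discriminants nonnegative.

Conversely, suppose that $R=0$ and there is no such zero. Then $f$ and $g$ share a conjugate pair of nonreal projective zeros. So they are real multiples, not both zero, of a single definite form. Hence $D<0$. $\blacksquare$

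This agrees with the criterion "$R=0$ and $D\ge0$" for a multiple eigenvalue in [1, §4.1]. The condition "$R\ne0$ and $D\ge0$" printed in [1, Theorem 2] is not its negation. For example, take
$$a_{1111}=5,\quad a_{1212}=2,\quad a_{2222}=1,\quad a_{1122}=-2,\quad a_{1112}=a_{1222}=0 .$$
This positive definite tensor has $f=0$ and $g=3p_1^2+p_2^2$. It is separate although $R=0$. The singularities that occur when separation fails are classified in [8].
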